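\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mloc}{\mathcal{M}^p_{\mathrm{loc}}}

\begin{document}

\title[A short proof of the maximal inequality]
{A short proof of the maximal inequality for stochastic convolutions
driven by compensated Poisson random measures in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a $C_0$-semigroup of contractions on a $p$-smooth Banach space,
$1<p\le2$, and let $u$ be the stochastic convolution of $S$ with a predictable
function $\xi$ against a compensated Poisson random measure $\tilde N$. We give
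an elementary proof that $u$ has a c\`adl\`ag modification $\tilde u$ with
\[
\E\sup_{s\le t}|\tilde u(s)|^r\le
C\,\E\Big(\int_0^t\!\int_Z|\xi(s,z)|^p\,N(\dd s,\dd z)\Big)^{r/p},
\qquad r\ge p .
\]
This contains the theorem of Zhu, Brze\'zniak and Hausenblas. The proof rests on
a Taylor expansion of the real function $t\mapsto m^r+t^{2r}/m^r$, where $m$
stands for the running maximum. It uses neither an It\^o formula, nor the
generator of $S$, nor any martingale maximal inequality.
\end{abstract}

\maketitle

\section{Introduction}

Maximal inequalities for stochastic convolutions with contraction semigroups
were first proved in Hilbert spaces: by Kotelenez \cite{Kot}, who discretised
time, and by Tubaro \cite{Tub} and Ichikawa \cite{Ich}, who applied the It\^o
formula. Hausenblas and Seidler \cite{HS} later gave a proof by unitary
dilations. For Wiener noise the It\^o formula method was carried over to Banach
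spaces by Brze\'zniak and Peszat \cite{BP} and by van Neerven and Zhu \cite{NZ}.
Some condition on the semigroup is needed even in Hilbert spaces, as Veraar and
van Winden \cite{VW} have recently shown.

For Poisson noise the result is due to Zhu, Brze\'zniak and Hausenblas
\cite{ZBH}. They construct strong solutions for integrands with values in the
domain of the generator, apply an It\^o formula in Banach spaces and the
Burkholder--Davis--Gundy inequality, and pass to the limit by means of
resolvents. Zhu, Brze\'zniak and Liu \cite{ZBL} streamlined this method and
extended it to $p$-smooth spaces. Their proof relies on a Davis inequality and
on an It\^o formula for functions with H\"older continuous derivative. A second
line of work treats recursions $x_k=T_kx_{k-1}+d_k$ with contractions $T_k$ and
martingale differences $d_k$. Van Neerven and Veraar \cite{NV} extended to them
the Burkholder--Rosenthal inequality of Pinelis \cite{Pin}, and Zorin-Kranich
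\cite{ZK} proved a weighted Davis inequality for them with a Bellman function of
five variables.

The purpose of this paper is to prove the theorem of \cite{ZBH} without any of
these results. In Section \ref{sec-si} we fix the notation and recall the basic
properties of the stochastic integral. In Section \ref{sec-sc} we write the
convolution path by path when the integrand is bounded and sees only finitely
many jumps. Section \ref{sec-main} contains the proof of the maximal inequality,
and Section \ref{sec-final} some comments. The hypothesis on the norm is put
into a convenient form in the Appendix. Here is the theorem, in the notation of
Section \ref{sec-si}.

\begin{theorem}[\cite{ZBH}]\label{thm-ZBH}
Let $1<p\le2$ and $q\ge p$. Let $E$ be a real separable Banach space with an
equivalent norm $|\cdot|$ such that $\phi(x)=|x|^q$ is of class $C^2$ and
\begin{equation}\label{eq-phi}
\|\phi'(x)\|\le k_1|x|^{q-1},\qquad \|\phi''(x)\|\le k_2|x|^{q-2},
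\qquad x\in E.
\end{equation}
Let $S$ be a $C_0$-semigroup of contractions on $(E,|\cdot|)$ and let
$\xi\in\Mloc$. Then the process
\begin{equation}\label{eq-u}
u(t)=\int_0^t\!\int_Z S(t-s)\xi(s,z)\,\tilde N(\dd s,\dd z),\qquad t\ge0,
\end{equation}
has a separable c\`adl\`ag modification $\tilde u$. For each $r\ge q$ there is a
constant $C$, independent of $\xi$, such that for all $t>0$ and all stopping
times $\tau>0$,
\begin{equation}\label{eq-main}
\E\sup_{0\le s\le t\wedge\tau}|\tilde u(s)|^r\le
C\,\E\Big(\int_0^{t\wedge\tau}\!\int_Z|\xi(s,z)|^p\,N(\dd s,\dd z)\Big)^{r/p}.
\end{equation}
\end{theorem}

Returning to the original norm of $E$ changes only the constant. We shall in
fact prove \eqref{eq-main} for all $r\ge p$ and all $p$-smooth norms, which is
the generality of \cite{ZBL}.

The idea is as follows. For a martingale one estimates $\E|x_n|^r$ by Taylor's
formula and then passes to the running maximum $m_n$ by Doob's inequality. The
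last step is not available for convolutions. We therefore replace $|x_n|^r$ by
\[
m_n^r+|x_n|^{2r}/m_n^r .
\]
This quantity dominates $m_n^r$, does not increase when a contraction is applied
to $x_n$, and obeys the same Taylor estimate as $|x_n|^r$, up to a constant. So
it is enough to take expectations and apply H\"older's inequality.

\begin{remark}
The reduction to a recursion is Kotelenez's idea \cite{Kot}, in the form used in
\cite{NV}. The discrete inequality of Lemma \ref{lem-discrete} is known with a
different constant, see \cite[Section 1.1]{ZK}. Functions built from $m$ and
$|x|^2/m$ go back to Burkholder \cite{Bur}, who used one to bound the square
function by the maximal function; see also \cite{BS,WZK}. Our contribution is to
evaluate such a function at $|x|^r$ and $m^r$. The square function is then not
needed as a variable, and the verification reduces to the few lines of Lemma
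\ref{lem-step}.
\end{remark}

\section{Stochastic integral}\label{sec-si}

We work in the setting of \cite{ZBH}. The filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbb P)$ satisfies the usual
hypotheses, $(Z,\mathcal Z,\nu)$ is a $\sigma$-finite measure space, and $N$ is
the counting measure of a stationary $(\mathcal F_t)$-Poisson point process on
$Z$ with intensity $\nu$. Thus $N$ is a sum of unit masses at points
$(s_i,z_i)\in(0,\infty)\times Z$ with distinct times $s_i$. If $\nu(B)<\infty$,
then $N((0,T]\times B)$ is a Poisson variable, so it has moments of all orders.
We put $\tilde N=N-\mathrm{Leb}\otimes\nu$, and $\int_0^t$ means $\int_{(0,t]}$.

Let $1<p\le 2$ and let $(E,|\cdot|)$ be a real separable Banach space of
martingale type $p$. A function $f:[0,\infty)\times\Omega\times Z\to E$ is
called predictable if it is measurable for the product of the predictable
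$\sigma$-field and $\mathcal Z$. For such $f$ we write
\[
\|f\|_{p,t}^p=\E\int_0^t\!\int_Z|f|^p\,\nu(\dd z)\,\dd s,
\qquad
Q_t(f)=\int_0^t\!\int_Z|f|^p\,N(\dd s,\dd z).
\]
The space $\Mloc$ consists of the predictable $f$ with $\|f\|_{p,t}<\infty$ for
all $t$. We use two standard facts, see \cite[Section II.3]{IW} and \cite{BH}.

\begin{enumerate}
\item[(a)] For predictable $f\ge0$,
$\ \E\int_0^t\int_Z f\,N(\dd s,\dd z)=\E\int_0^t\int_Z f\,\nu(\dd z)\,\dd s$.
In particular $\E\,Q_t(f)=\|f\|_{p,t}^p$ for $f\in\Mloc$.
\item[(b)] The integral $I_t(f)=\int_0^t\int_Z f\,\tilde N(\dd s,\dd z)$ is
defined pathwise for predictable step functions, which are dense for
$\|\cdot\|_{p,t}$, and is extended to $\Mloc$ by continuity. It is linear in
$f$, it is a martingale in $t$, and $\E|I_t(f)|^p\le c_{p,E}\|f\|_{p,t}^p$.
\end{enumerate}

We call a predictable function $f$ \emph{elementary} if it is bounded and
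vanishes for $z$ outside some set $B$ with $\nu(B)<\infty$. For such $f$,
almost surely,
\begin{equation}\label{eq-pathwise}
I_t(f)=\sum_{s_i\le t}f(s_i,z_i)-\int_0^t\!\int_Z f(s,z)\,\nu(\dd z)\,\dd s .
\end{equation}
Indeed, this is the definition for step functions. By (a), (b) and
$\nu(B)<\infty$, both sides are continuous from the predictable functions in
$L^p((0,t]\times\Omega\times B;E)$ to $L^1(\Omega;E)$.

\section{Stochastic convolution}\label{sec-sc}

Let $S$ be a $C_0$-semigroup of contractions on $E$ and let $\xi\in\Mloc$. For
fixed $t$, the function $1_{(0,t]}(s)S(t-s)\xi(s,z)$ is predictable and its norm
is at most $|\xi(s,z)|$. Hence \eqref{eq-u} is well defined and, by (b),
\begin{equation}\label{eq-fixed}
\E|u(t)|^p\le c_{p,E}\|\xi\|_{p,t}^p .
\end{equation}
If $\xi$ is elementary, then \eqref{eq-pathwise} shows that
\begin{equation}\label{eq-U}
U\xi(t):=\sum_{s_i\le t}S(t-s_i)\xi(s_i,z_i)
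-\int_0^t\!\int_Z S(t-s)\xi(s,z)\,\nu(\dd z)\,\dd s
\end{equation}
is a modification of $u$. Almost surely, the sum has finitely many nonzero terms
on each bounded time interval, and the integral is continuous in $t$ by
dominated convergence. As $S$ is strongly continuous, $U\xi$ is c\`adl\`ag. It
is also clear from \eqref{eq-U} that $U$ is linear. If $\tau$ is a stopping
time, then $1_{(0,\tau]}\xi$ is elementary and
\begin{equation}\label{eq-stop}
U\xi(s)=U(1_{(0,\tau]}\xi)(s)\qquad\text{for } s\le\tau .
\end{equation}

\section{Maximal inequalities for stochastic convolution}\label{sec-main}

The only property of the norm that we need is the following.

\begin{assumption}\label{ass}
The space $(E,|\cdot|)$ is a real separable Banach space and $1<p\le2$. There
are a constant $K\ge0$ and a continuous map $J:E\to E^*$ such that
$\|J(x)\|\le p|x|^{p-1}$ and
\begin{equation}\label{eq-smooth}
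|x+y|^p\le|x|^p+\langle J(x),y\rangle+K|y|^p,\qquad x,y\in E.
\end{equation}
\end{assumption}

Applying \eqref{eq-smooth} to the successive increments of a martingale and
taking expectations, we see that $E$ has martingale type $p$. So Sections
\ref{sec-si} and \ref{sec-sc} apply. By Lemma \ref{lem-app}, Assumption
\ref{ass} holds under the hypotheses of Theorem \ref{thm-ZBH}. That theorem is
therefore a special case of the next one.

\begin{theorem}\label{thm-main}
Let Assumption \ref{ass} hold, let $S$ be a $C_0$-semigroup of contractions on
$E$, and let $\xi\in\Mloc$. Then $u$ has a separable c\`adl\`ag modification
$\tilde u$, and \eqref{eq-main} holds for all $r\ge p$, all $t>0$ and all
stopping times $\tau$, with $C=L_r^{r/p}$, where
\[
L_r=\frac{2rK}{p}+\frac{2r(2r-1)}{p(p-1)} .
\]
\end{theorem}

The proof is preceded by two lemmas. Fix $r\ge p$. For $m,t\ge0$ put
\[
g_m(t)=\begin{cases} m^r+t^{2r}/m^r, & t<m,\\ 2t^r, & t\ge m.\end{cases}
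\]
The two branches have the same value and the same slope at $t=m$, so $g_m$ is of
class $C^1$ on $[0,\infty)$. Directly from the formula,
\begin{gather}
g_m(t)=g_{m\vee t}(t)\ge m^r,\label{eq-g0}\\
0\le g_m'(t)\le2r\,t^{r-1},\qquad
0\le g_m''(t)\le2r(2r-1)\,t^{r-2},\label{eq-g1}
\end{gather}
the last bound being valid for $t\ne0,m$. By \eqref{eq-g0}, updating the maximum
costs nothing. By \eqref{eq-g1}, the derivatives are bounded like those of
$t^r$, uniformly in $m$.

\begin{lemma}\label{lem-step}
Let $x,y\in E$, $m\ge|x|$ and $M=m\vee|x+y|$. Put $w=g_m'(|x|)/(p|x|^{p-1})$ if
$x\ne0$, and $w=0$ if $x=0$. Then
\[
g_M(|x+y|)\le g_m(|x|)+w\,\langle J(x),y\rangle+L_r\,M^{r-p}|y|^p .
\]
\end{lemma}

\begin{proof}
Let $a=|x|$ and $b=|x+y|$, so that $a,b\in[0,M]$ and $|b-a|\le|y|$. On $(0,M]$
we have $t^{r-2}\le M^{r-p}t^{p-2}$. Since
$|t^{p-1}-a^{p-1}|\le|t-a|^{p-1}$, it follows from \eqref{eq-g1} that
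\[
|g_m'(t)-g_m'(a)|\le\frac{2r(2r-1)}{p-1}\,M^{r-p}|t-a|^{p-1},
\qquad t\in[0,M].
\]
Integrating from $a$ to $b$ and using \eqref{eq-g0}, we get
\[
g_M(b)=g_m(b)\le g_m(a)+g_m'(a)(b-a)+\frac{2r(2r-1)}{p(p-1)}\,M^{r-p}|y|^p .
\]
By \eqref{eq-g1}, $0\le w\le\frac{2r}{p}M^{r-p}$. Hence the convexity of $t^p$
and \eqref{eq-smooth} give
\[
g_m'(a)(b-a)=w\,p\,a^{p-1}(b-a)\le w\,(b^p-a^p)
\le w\,\langle J(x),y\rangle+\frac{2rK}{p}\,M^{r-p}|y|^p .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-discrete}
Let $(\mathcal G_k)_{k=0}^n$ be a filtration, let
$d_k\in L^r(\Omega,\mathcal G_k;E)$ satisfy $\E(d_k\,|\,\mathcal G_{k-1})=0$,
and let $T_k$ be linear contractions on $E$, $1\le k\le n$. If $x_0=0$ and
$x_k=T_kx_{k-1}+d_k$, then
\[
\E\max_{k\le n}|x_k|^r\le L_r^{r/p}\;\E\Big(\sum_{k=1}^n|d_k|^p\Big)^{r/p}.
\]
\end{lemma}

\begin{proof}
Put $m_k=\max_{j\le k}|x_j|$ and $V_k=g_{m_k}(|x_k|)$. Then $V_0=0$,
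$V_n\ge m_n^r$, and $m_n\le\sum_k|d_k|\in L^r$. We apply Lemma \ref{lem-step}
with $x=T_kx_{k-1}$, $y=d_k$ and $m=m_{k-1}$, so that $M=m_k$. Since $g_m$ is
increasing and $|x|\le|x_{k-1}|$, we obtain
\[
V_k\le V_{k-1}+\langle H_{k-1},d_k\rangle+L_r\,m_n^{r-p}|d_k|^p .
\]
Here $H_{k-1}=wJ(x)$ is $\mathcal G_{k-1}$-measurable and
$\|H_{k-1}\|\le2r\,m_n^{r-1}\in L^{r/(r-1)}$. So $\langle H_{k-1},d_k\rangle$ is
integrable with mean zero. Summing over $k$, taking expectations and applying
H\"older's inequality, we find
\[
\E\,m_n^r\le L_r\,\E\Big(m_n^{r-p}\sum_k|d_k|^p\Big)
\le L_r\,\big(\E\,m_n^r\big)^{1-p/r}
\Big(\E\Big(\sum_k|d_k|^p\Big)^{r/p}\Big)^{p/r}.
\]
As $\E\,m_n^r<\infty$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Case I.} Let $\xi$ be elementary, say $|\xi|\le c\,1_B(z)$ with
$\nu(B)<\infty$. We show that for $r\ge p$ and $t>0$,
\begin{equation}\label{eq-elem}
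\E\sup_{s\le t}|U\xi(s)|^r\le L_r^{r/p}\;\E\,Q_t(\xi)^{r/p}.
\end{equation}
Let $h=2^{-j}t$. For $1\le k\le2^j$ put $\Delta_k=((k-1)h,kh]$ and
\[
d_k=\int_{\Delta_k}\!\int_Z S(kh-s)\xi(s,z)\,\tilde N(\dd s,\dd z).
\]
By (b), the $d_k$ are martingale differences for $(\mathcal F_{kh})$. By
\eqref{eq-pathwise}, \eqref{eq-U} and the semigroup law, almost surely,
\[
U\xi(kh)=S(h)\,U\xi((k-1)h)+d_k,\qquad
|d_k|\le\sum_{s_i\in\Delta_k}|\xi(s_i,z_i)|+c\,\nu(B)h .
\]
The triangle inequality in $\ell^p$ now gives
\[
\Big(\sum_k|d_k|^p\Big)^{1/p}\le R_j:=
\Big(\sum_k\Big(\sum_{s_i\in\Delta_k}|\xi(s_i,z_i)|\Big)^p\Big)^{1/p}
+c\,\nu(B)\,t^{1/p}h^{1-1/p},
\]
and $R_j\le c\,N((0,t]\times B)+c\,\nu(B)\,t\in L^r$. So Lemma
\ref{lem-discrete} yields
\[
\E\max_{k\le 2^j}|U\xi(kh)|^r\le L_r^{r/p}\,\E R_j^r .
\]
Let $j\to\infty$. The maximum on the left increases to
$\sup_{s\le t}|U\xi(s)|^r$ by right continuity. Almost surely, for large $j$,
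each set $\Delta_k\times B$ contains at most one atom of $N$, and the first term
of $R_j$ then equals $Q_t(\xi)^{1/p}$. The second term tends to $0$. Monotone
convergence on the left and dominated convergence on the right prove
\eqref{eq-elem}.

\smallskip
\textbf{Case II.} Let $\xi\in\Mloc$. Choose sets $Z_n\uparrow Z$ with
$\nu(Z_n)<\infty$. The functions $\xi\,1_{\{|\xi|\le n\}}1_{Z_n}$ are
elementary, and by dominated convergence they tend to $\xi$ in every seminorm
$\|\cdot\|_{p,t}$. Let $(\xi_n)$ be a subsequence of them with
$\|\xi-\xi_n\|_{p,n}\le2^{-n}$. By \eqref{eq-elem} with $r=p$ and by (a),
\[
\E\sup_{s\le n}|U\xi_{n+1}(s)-U\xi_n(s)|^p
\le L_p\,\|\xi_{n+1}-\xi_n\|_{p,n}^p\le L_p\,2^{(1-n)p}.
\]
Hence $\sum_n\sup_{s\le n}|U\xi_{n+1}(s)-U\xi_n(s)|$ has finite expectation. So,
almost surely, $U\xi_n$ converges uniformly on bounded intervals to a c\`adl\`ag
process $\tilde u$, which we set equal to $0$ on the exceptional set. Being
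right continuous, $\tilde u$ is separable. By \eqref{eq-fixed} applied to
$\xi-\xi_n$, we have $U\xi_n(t)\to u(t)$ in $L^p(\Omega;E)$ for each $t$. Thus
$\tilde u$ is a modification of $u$.

Finally, let $r\ge p$, let $t>0$ and let $\tau$ be a stopping time. By
\eqref{eq-stop}, \eqref{eq-elem} and $|\xi_n|\le|\xi|$,
\[
\E\sup_{s\le t\wedge\tau}|U\xi_n(s)|^r
\le\E\sup_{s\le t}|U(1_{(0,\tau]}\xi_n)(s)|^r
\le L_r^{r/p}\;\E\,Q_{t\wedge\tau}(\xi)^{r/p}.
\]
Fatou's lemma gives \eqref{eq-main}.
\end{proof}

\section{Final comments}\label{sec-final}

Suppose only that $\|S(t)\|\le e^{\beta t}$ for some $\beta\ge0$. Then
$e^{-\beta t}u(t)$ is the stochastic convolution of the contraction semigroup
$e^{-\beta t}S(t)$ with $e^{-\beta s}\xi(s,z)$. Theorem \ref{thm-main} therefore
remains true with $C=e^{\beta rt}L_r^{r/p}$.

Assumption \ref{ass} holds for every separable $p$-smooth space, that is,
whenever
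\[
|x+y|^p+|x-y|^p\le2|x|^p+2D^p|y|^p,\qquad x,y\in E.
\]
Indeed, $|\cdot|^p$ then has a H\"older continuous Fr\'echet derivative $J$ with
$\|J(x)\|\le p|x|^{p-1}$, see \cite[Lemma 2.1]{NZ} or \cite[Section 2]{ZK}. By
convexity $|x-y|^p\ge|x|^p-\langle J(x),y\rangle$, and \eqref{eq-smooth} follows
with $K=2D^p$. This fact is not needed for Theorem \ref{thm-ZBH}.

For $p=2$ our constant is $C^{1/r}=\sqrt{r(K+2r-1)}$, which equals $\sqrt2\,r$
in a Hilbert space. For $p<2$ it grows like $r^{2/p}$, whereas the discrete
bound in \cite{ZK} is linear in $r$. The argument as given does not cover the
weighted estimates of \cite{ZK}, the exponents $1\le r<p$ treated there, or the
Rosenthal-type estimates of \cite{NV}.

\appendix
\section{Appendix}

\begin{lemma}\label{lem-app}
Let $E$, $p$, $q$ and $\phi$ be as in Theorem \ref{thm-ZBH}. Then
$(E,|\cdot|)$ satisfies Assumption \ref{ass} with $K=2pk_2/(q(p-1))$.
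\end{lemma}

\begin{proof}
The function $\psi=|\cdot|^p=\phi^{p/q}$ is of class $C^2$ away from the origin.
There $\|\psi'(x)\|\le p|x|^{p-1}$, because the norm is $1$-Lipschitz. Also
$\psi'(0)=0$, as $p>1$. So $J=\psi'$ is continuous on $E$ and satisfies the
required bound. Since $p/q\le1$, the chain rule and \eqref{eq-phi} give, for
$x\ne0$,
\[
\psi''(x)(y,y)\le\frac pq\,\phi(x)^{p/q-1}\phi''(x)(y,y)
\le\frac{pk_2}{q}\,|x|^{p-2}|y|^2 .
\]
Now fix $x,y\in E$ with $y\ne0$, and put $c=|x|/|y|$ and
$f(\theta)=\psi(x+\theta y)$ for $0\le\theta\le1$. The function $f$ is of class
$C^1$. As $|x+\theta y|\ge|\theta-c|\,|y|$, it is of class $C^2$ for
$\theta\ne c$, with $f''(\theta)\le\frac{pk_2}{q}|\theta-c|^{p-2}|y|^p$.
Moreover $\int_0^1|\theta-c|^{p-2}\,\dd\theta\le2/(p-1)$. Hence
$f'(\theta)\le f'(0)+K|y|^p$ on $[0,1]$, and integration gives
\eqref{eq-smooth}.
\end{proof}

\begin{thebibliography}{99}

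\bibitem{BS} M. Beiglb\"ock and P. Siorpaes, \textit{Pathwise versions of the
Burkholder--Davis--Gundy inequality}, Bernoulli \textbf{21}, 360--373 (2015).

\bibitem{BH} Z. Brze\'zniak and E. Hausenblas, \textit{Maximal regularity for
stochastic convolutions driven by L\'evy processes}, Probab. Theory Related
Fields \textbf{145}, 615--637 (2009).

\bibitem{BP} Z. Brze\'zniak and S. Peszat, \textit{Maximal inequalities and
exponential estimates for stochastic convolutions in Banach spaces}, CMS Conf.
Proc. \textbf{28}, 55--64, Amer. Math. Soc. (2000).

\bibitem{Bur} D. L. Burkholder, \textit{The best constant in the Davis
inequality for the expectation of the martingale square function}, Trans. Amer.
Math. Soc. \textbf{354}, 91--105 (2002).

\bibitem{HS} E. Hausenblas and J. Seidler, \textit{A note on maximal inequality
for stochastic convolutions}, Czechoslovak Math. J. \textbf{51}, 785--790
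(2001).

\bibitem{Ich} A. Ichikawa, \textit{Some inequalities for martingales and
stochastic convolutions}, Stochastic Anal. Appl. \textbf{4}, 329--339 (1986).

\bibitem{IW} N. Ikeda and S. Watanabe, \textit{Stochastic differential equations
and diffusion processes}, second edition, North-Holland, Amsterdam (1989).

\bibitem{Kot} P. Kotelenez, \textit{A submartingale type inequality with
applications to stochastic evolution equations}, Stochastics \textbf{8},
139--151 (1982/83).

\bibitem{NV} J. van Neerven and M. Veraar, \textit{Maximal inequalities for
stochastic convolutions and pathwise uniform convergence of time discretisation
schemes}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{10}, 516--581
(2022); arXiv:2006.06964.

\bibitem{NZ} J. van Neerven and J. Zhu, \textit{A maximal inequality for
stochastic convolutions in 2-smooth Banach spaces}, Electron. Commun. Probab.
\textbf{16}, 689--705 (2011).

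\bibitem{Pin} I. Pinelis, \textit{Optimum bounds for the distributions of
martingales in Banach spaces}, Ann. Probab. \textbf{22}, 1679--1706 (1994).

\bibitem{Tub} L. Tubaro, \textit{An estimate of Burkholder type for stochastic
processes defined by the stochastic integral}, Stochastic Anal. Appl.
\textbf{2}, 187--192 (1984).

\bibitem{VW} M. Veraar and J. van Winden, \textit{No free lunch for continuity
of stochastic convolutions}, arXiv:2609.12688 (2026).

\bibitem{WZK} D. Wollgast and P. Zorin-Kranich, \textit{Weighted Davis
inequalities for martingale square functions}, arXiv:2106.11279 (2021).

\bibitem{ZBH} J. Zhu, Z. Brze\'zniak and E. Hausenblas, \textit{Maximal
inequalities for stochastic convolutions driven by compensated Poisson random
measures in Banach spaces}, Ann. Inst. Henri Poincar\'e Probab. Stat.
\textbf{53}, 937--956 (2017); arXiv:1005.1600.

\bibitem{ZBL} J. Zhu, Z. Brze\'zniak and W. Liu, \textit{Maximal inequalities
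and exponential estimates for stochastic convolutions driven by L\'evy-type
processes in Banach spaces with application to stochastic quasi-geostrophic
equations}, SIAM J. Math. Anal. \textbf{51}, 2121--2167 (2019);
arXiv:1907.11867.

\bibitem{ZK} P. Zorin-Kranich, \textit{$A_1$ Fefferman--Stein inequality for
maximal functions of martingales in uniformly smooth spaces}, arXiv:2106.07281
(2021).

\end{thebibliography}
\end{document}
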